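\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\La}{\Lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\ps}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
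\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\ch}{char}

\title{Exterior Powers in Iwasawa Theory by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bleher, Chinburg, Greenberg, Kakde, Sharifi and Taylor described the codimension two
common zeros of several algebraic $p$-adic $L$-functions of a CM field by means of the
top exterior power of an Iwasawa module. Their proof, and a later one by Kataoka, rest
on duality for Iwasawa cohomology in the derived category. We give a short proof of
their theorem, for any number of CM types and with no condition on the character, which
obtains the required duality by counting homomorphisms into finite modules. The only
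global duality statement used is the Greenberg--Wiles formula for the order of a finite
Selmer group.
\end{abstract}

\section{Introduction}

The characteristic ideal of an Iwasawa module records its support in codimension one.
Over a CM field there is one such ideal for each $p$-adic CM type, conjecturally
generated by a Katz $p$-adic $L$-function. Several of these ideals taken together
define a cycle of codimension two. The main theorem of Bleher, Chinburg, Greenberg,
Kakde, Sharifi and Taylor \cite{Ext} expresses this cycle through two modules: an
Iwasawa module $X$ with ramification allowed at a set of primes over $p$, and its
reflection $X'$, with ramification allowed at the other primes over $p$. It extends a
result of \cite{Chern} on imaginary quadratic fields.

Most of the work lies in relating $X$ to $X'$. The proof in \cite{Ext} starts from
Nekov\'a\v{r}'s derived duality for Iwasawa cohomology \cite{Nek}, analyzes global and
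local spectral sequences, and draws on a number of results of \cite{Chern}. Kataoka
\cite{Kat} gave a second proof, which also yields equivariant refinements. It combines
the same derived duality with a map from an exterior power to the determinant of a
perfect complex, and it needs a further result on Fitting ideals to recover the
formula of \cite{Ext}.

Here we replace this machinery by a count. A finitely generated module over an Iwasawa
algebra with finite residue field is determined by the number of its homomorphisms to
each finite module. For slight enlargements of $X$ and $X'$, these homomorphisms are
Galois cocycles with local trivializations, and the Greenberg--Wiles formula compares
their numbers. The comparison says that, up to free summands, one module is the
cokernel of a matrix and the other is the cokernel of its transpose. The local Euler
characteristic formula treats the inertia modules in the same way. What remains is
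linear algebra over a regular local ring of dimension two.

The ingredients have a history. The counting lemma adapts an argument of Lov\'asz
\cite{Lov} for finite structures. Greenberg \cite{Gr} used orders of finite Selmer
groups to compare the characteristic ideals attached to a representation and to its
Tate dual. Mazur and Rubin \cite[\S4.1]{MR} used such orders to compare module
structures over principal Artinian rings. Transposes come from Auslander and Bridger
\cite{AB}, and Jannsen \cite{Jan} applied them in Iwasawa theory to modules built from
augmentation ideals; see \cite{Kat2} for a related construction with local
conditions. What we add is the observation that the orders alone, taken over all
finite coefficient modules, determine the transpose. Two elementary ideas are retained
from \cite{Ext} and reproved: the norm argument of Lemma \ref{lem:res}, and the passage
to the reflexive hull in Section \ref{s:ext}.

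We now fix notation, which is indexed in Appendix \ref{s:index}. Throughout, $E$ is a
CM field with $[E:\mathbb{Q}]=2d$, and $p$ is an odd prime such that all primes of the
maximal real subfield $E^+$ above $p$ split in $E$. Take a finite abelian extension
$F/E$ of degree prime to $p$ with $\mu_p\subset F$, and adjoin all $\zp$-extensions of
$E$ to $F$ to obtain $K$. Then $\mc{G}=\Gal(K/E)=\Delta\times\Gamma$ with
$\Delta\cong\Gal(F/E)$ and $\Gamma\cong\zp^r$. Write $\chi_p$ for the cyclotomic
character of $\mc{G}$ and $\omega$ for its restriction to $\Delta$. Put
$W=W(\overline{\mathbb{F}}_p)$ and $\La=W\ps{\Gamma}$, and fix a character
$\psi\colon\Delta\to W^\times$. The $\psi$-component of a compact
$\zp\ps{\mc{G}}$-module $N$ is $N^\psi=N\,\hat\otimes_{\zp[\Delta],\psi}\,W$.

For a finitely generated $\La$-module $N$, let $\rT_j(N)$ be the largest submodule
whose support has codimension at least $j$, and put
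\[
 t_j(N)=\sum_{\mathrm{ht}\,\q=j}\mathrm{length}(\rT_j(N)_\q)\,[\q],
 \qquad N_\tf=N/\rT_1(N).
\]
When $N=\rT_j(N)$, we also write $c_j(N)$ for $t_j(N)$. We denote by $\Fitt(N)$ the
zeroth Fitting ideal, by $N(1)$ the twist by $\chi_p|_\Gamma$, and by $N^\iota$ the
module with inverted $\Gamma$-action. We set
$\mathrm{E}^2(N)=\Ext^2_\La(N^\iota,\La)$.

Let $S_f$ be the set of primes of $E$ above $p$, and put $d_v=[E_v:\qp]$ for
$v\in S_f$. A subset $P\subseteq S_f$ has a complement $P^c$ and a complex conjugate
$\overline{P}$, and it is a \emph{CM type} if these coincide. Let $X_P$ be the Galois
group of the maximal abelian pro-$p$ extension of $K$ unramified outside $P$. For
$v\in S_f$, choose a prime of $K$ above $v$, with local field $K_v$ and decomposition
group $\mc{G}_v=\Delta_v\times\Gamma_v$. Let $I_v$ be the compact module induced from
$\mc{G}_v$ to $\mc{G}$ by the inertia group of the maximal abelian pro-$p$ extension of
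$K_v$, and put $I_P=\bigoplus_{v\in P}I_v$. Thus $X_P=\coker(I_{P^c}\to X_{S_f})$.

Fix $\cS\subseteq S_f$ and CM types $\cS_1,\dots,\cS_n\subseteq\cS$, where $n\ge1$. Put
\[
 \mc{T}_i=\cS-\cS_i,\qquad X=X_{\cS}^\psi,\qquad
 X'=(X_{\cS^c}^{\omega\psi^{-1}})^\iota(1),\qquad I_i=I_{\mc{T}_i}^\psi .
\]
Both $\cS^c$ and $\mc{T}_i$ lie in $\overline{\cS}$, and the integer
$\ell=\sum_{v\in\cS}d_v-d$ equals $\sum_{v\in\mc{T}_i}d_v$ for each $i$. As in
\cite{Ext}, the statements below presuppose that the modules
$X_{\cS_i}^\psi=\coker(I_i\to X)$ are $\La$-torsion, for which see
\cite[Theorem 1.2.2]{HT}. Let $\cL_i$ generate the characteristic ideal of
$X_{\cS_i}^\psi$, let $\theta$ be a gcd of $\cL_1,\dots,\cL_n$, and let $\theta_0$
generate the characteristic ideal of $\rT_1(X)$. The \emph{exterior quotient} of $X$ is
\[
 Q(X)=\frac{(\bigwedge^\ell X)_\tf}
 {\im(\bigwedge^\ell I_1)+\dots+\im(\bigwedge^\ell I_n)} .
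\]

\begin{definition}
Define $\rho,\rho'\colon\mc{G}\to\La^\times$ by $\rho(\delta\gamma)=\psi(\delta)\gamma$
and $\rho'=\chi_p\rho^{-1}$. Let $\fa_v$ and $\fa'_v$ be the ideals generated by the
elements $\rho(g)-1$ and $\rho'(g)-1$, respectively, for $g\in\mc{G}_v$. A prime of
$\La$ is \emph{exceptional} if it contains $\fa_v$ for some $v\in\cS^c$ or $\fa'_v$ for
some $v\in\cS$. Let $\mc{Z}$ be the free abelian group on the exceptional primes of
height two.
\end{definition}

The group $\mc{Z}$ is the group $\mc{Z}_{\cS,\psi}$ of \cite[Definition 5.4]{Ext}. The
introduction of \cite{Ext} assumes that
\begin{equation}\label{eq:H}
 \psi|_{\Delta_v}\ne1\ \text{ for } v\in\overline{\cS}
 \qquad\text{and}\qquad
 \omega\psi^{-1}|_{\Delta_v}\ne1\ \text{ for } v\in\cS .
\end{equation}
The corresponding ideals $\fa_v$ and $\fa'_v$ are then equal to $\La$, so that no prime
is exceptional. We do not assume \eqref{eq:H}.

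\begin{thmA}
The module $X$ has rank $\ell$, the element $\theta_0$ divides $\theta$, and
\[
 t_2\left(\frac{\La}{(\cL_1,\dots,\cL_n)}\right)\equiv t_2(Q(X))+
 c_2\left(\frac{\theta}{\theta_0}\cdot
 \frac{\La}{\Fitt(\mathrm{E}^2(X_{\cS^c}^{\omega\psi^{-1}})(1))}\right)\bmod\mc{Z}.
\]
Under \eqref{eq:H}, the two sides are equal.
\end{thmA}

\begin{remark}
This is \cite[Theorem A]{Ext} in its general form \cite[Theorem 5.6]{Ext}. Our
$\theta_0$ is that of the latter theorem, where the result is proved; the introduction
of \cite{Ext} writes $\bigwedge^\ell X$ in place of $X$ in defining it. The variant
\cite[Theorem 5.9]{Ext}, which also covers the exceptional primes, is Theorem
\ref{thm:all} below.
\end{remark}

Two further statements follow in a few lines. Under \eqref{eq:H}, they are Theorems B
and C of \cite{Ext}.

\begin{thmB}
Let $\q$ be a non-exceptional prime of $\La$ that contains no $\fa_v$ with
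$v\in\overline{\cS}$. If $X'_\q=0$, then $X_\q$ is free of rank $\ell$, and
$Q(X)_\q\cong\La_\q/(\cL_1,\dots,\cL_n)$.
\end{thmB}

\begin{thmC}
Let $n=2$, $\cS=\cS_1\cup\cS_2$ and $\ell=1$, and let $\cL_1$ and $\cL_2$ be coprime.
Then $X_{\cS_1\cap\cS_2}^\psi$ and $X'$ are pseudo-null, and
\[
 c_2(\La/(\cL_1,\cL_2))\equiv c_2(X_{\cS_1\cap\cS_2}^\psi)+c_2(X')\bmod\mc{Z}.
\]
\end{thmC}

The isomorphisms produced by counting are not canonical. This costs nothing in the
theorems above, which involve only lengths and isomorphism classes. We do not revisit
the Galois-theoretic description of $Q(X)$ for $\ell=2$ in \cite[Theorem D]{Ext}, the
explicit exceptional terms for $\ell=1$ in \cite[Theorem 5.12]{Ext}, or the equivariant
results of \cite{Kat}.

\section{Duality}\label{s:duality}

In order to count, we work in this section over $\La_0=\mc{O}\ps{\Gamma}$, where
$\mc{O}$ is generated over $\zp$ by the values of $\psi$. This complete local ring has
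finite residue field and contains the values of $\rho$ and $\rho'$. The letter $M$
always denotes a $\La_0$-module of finite cardinality, and $M^\vee$ is its Pontryagin
dual, with $(\lambda f)(m)=f(\lambda m)$.

\begin{lemma}\label{lem:count}
Finitely generated $\La_0$-modules $A$ and $B$ are isomorphic if
$|\Hom(A,M)|=|\Hom(B,M)|$ for all $M$.
\end{lemma}

\begin{proof}
Sorting homomorphisms by their images gives
$|\Hom(A,M)|=\sum_{M_1\subseteq M}|\Sur(A,M_1)|$, where $\Sur$ denotes the set of
surjections. By induction on $|M|$, we get $|\Sur(A,M)|=|\Sur(B,M)|$. Hence the finite
sets $\Sur(A,B/\mf{m}^kB)$ are nonempty, where $\mf{m}$ is the maximal ideal. An element
of their inverse limit is a map $A\to B$, which is onto by Nakayama's lemma. By
symmetry there is a surjection $B\to A$. The composite is a surjective endomorphism of
the Noetherian module $A$, so it is injective.
\end{proof}

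\begin{definition}
Let $R$ be a Noetherian ring, and write $(-)^*=\Hom_R(-,R)$. Two finitely generated
$R$-modules $A$ and $B$ are \emph{transposed} if there is a map $\phi$ of finite free
modules with $A\sim\coker\phi$ and $B\sim\coker\phi^*$. Here $\sim$ means isomorphism
after a finite free summand is added to each side.
\end{definition}

This relation is symmetric. It is preserved by extension of scalars, by direct sums,
and by removal of free summands.

\begin{lemma}\label{lem:crit}
Let $A$ and $B$ be finitely generated $\La_0$-modules, and let $e\ge0$. If
\[
 |\Hom(A,M)|=|M|^e\,|\Hom(B,M^\vee)|
\]
for all $M$, then $A$ and $B$ are transposed and $\rank A-\rank B=e$.
\end{lemma}

\begin{proof}
Write $A$ as the cokernel of $\phi\colon\La_0^a\to\La_0^b$, and put $C=\coker\phi^*$.
The sequence
\[
 0\to\Hom(A,M)\to M^b\xrightarrow{\phi^*}M^a\to C\otimes M\to0
\]
is exact, and $(C\otimes M)^\vee=\Hom(C,M^\vee)$. Comparing orders and applying Lemma
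\ref{lem:count}, we find that $B\oplus\La_0^{a+e}\cong C\oplus\La_0^b$. The claim on
ranks follows from $\rank A-\rank C=b-a$.
\end{proof}

We need only two standard properties of transposes (cf.\ \cite{AB}).

\begin{lemma}\label{lem:AB}
Let $A$ and $B$ be transposed modules over a Noetherian local ring $R$.
\begin{enumerate}
\item[(i)] If $B$ is free, then so is $A$.
\item[(ii)] The map $A\to A^{**}$ has kernel isomorphic to $\Ext^1_R(B,R)$ and cokernel
isomorphic to $\Ext^2_R(B,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Free summands affect neither assertion, so let $A=\coker(\phi\colon F_1\to F_0)$ and
$B=\coker\phi^*$. If $B$ is free, then in suitable bases $\phi^*$ is an identity matrix
bordered by zeros, whence (i). A free presentation $F_3\to F_2\to A^*\to0$ gives the
start $F_3\to F_2\to F_0^*\to F_1^*$ of a free resolution of $B$. In the dual complex
$F_1\to F_0\to F_2^*\to F_3^*$, the first map has cokernel $A$, the last has kernel
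$A^{**}$, and the middle one induces the natural map between them. This gives (ii).
\end{proof}

We next recall two formulas from the Galois cohomology of finite modules. Let the
absolute Galois group of $E$ act on $M$ through $\rho$. The Cartier dual
$M'=\Hom(M,\mu_{p^\infty})$ is then $M^\vee$ with action through $\rho'$. Write
$h(M)=|\rH^0(E,M)|$ and $h_v(M)=|\rH^0(E_v,M)|$. For $v\in S_f$, Tate's local duality
and Euler characteristic formula \cite[(7.2.6), (7.3.1)]{NSW} give
\begin{equation}\label{eq:Tate}
 |\rH^1(E_v,M)|=|M|^{d_v}\,h_v(M)\,h_v(M').
\end{equation}
Now let subgroups $U_v\subseteq\rH^1(E_v,M)$ be given at all places, equal to the
unramified subgroup at almost all of them. Let $\rH^1_U(E,M)$ consist of the global
classes that lie in $U_v$ for each $v$, and let $U_v^\perp$ be the annihilator of $U_v$
under local duality. The Greenberg--Wiles formula (\cite[(8.7.9)]{NSW},
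\cite[Theorem 2.19]{DDT}) is
\begin{equation}\label{eq:GW}
 \frac{|\rH^1_U(E,M)|}{|\rH^1_{U^\perp}(E,M')|}
 =\frac{h(M)}{h(M')}\prod_v\frac{|U_v|}{h_v(M)} .
\end{equation}
At a finite place $v\nmid p$, the unramified subgroup has order $h_v(M)$, and its
annihilator is the unramified subgroup for $M'$ \cite[\S2.3]{DDT}.

Let $G$ be the Galois group over $E$ of the maximal extension of $F$ unramified outside
$p$. For $v\in S_f$, let $G_v$ be the absolute Galois group of $E_v$, mapped to $G$ by
a choice of place. For $H=G$ or $G_v$, let $\Aug(H)$ be the augmentation ideal of
$\zp\ps{H}$, and put
\[
 A(H)=\La_0\,\hat\otimes_{\zp\ps{H},\rho}\,\Aug(H),\qquad
 \epsilon\colon A(H)\to\La_0,\quad 1\otimes(g-1)\mapsto\rho(g)-1 .
\]
Continuous homomorphisms $f\colon A(H)\to M$ correspond bijectively to continuous
cocycles $c\colon H\to M$, through $c(g)=f(1\otimes(g-1))$. Since $\rH^1(H,M)$ is
finite, $A(H)$ is finitely generated by the topological Nakayama lemma.

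For $P\subseteq S_f$, let $A_P$ be the quotient of
$A(G)\oplus\bigoplus_{v\in P^c}\La_0e_v$ in which, for each $v\in P^c$ and
$a\in A(G_v)$, the image of $a$ in $A(G)$ is identified with $\epsilon(a)e_v$. A
homomorphism $A_P\to M$ is thus a cocycle $c\colon G\to M$ together with elements
$m_v\in M$, for $v\in P^c$, such that
\begin{equation}\label{eq:tuple}
 c(g)=(g-1)m_v\qquad(g\in G_v).
\end{equation}
Define $A'_P$ in the same way from $\rho'$.

\begin{proposition}\label{prop:dual}
\leavevmode
\begin{enumerate}
\item[(i)] The modules $A_{\cS}$ and $A'_{\cS^c}$ are transposed, and
$\rank A_{\cS}-\rank A'_{\cS^c}=\ell$.
\item[(ii)] For $v\in S_f$, the modules $A(G_v)$ and $\La_0/\fa'_v$ are transposed, and
$\rank A(G_v)=d_v+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sel_P(M)$ be the kernel of $\rH^1(G,M)\to\prod_{v\in P^c}\rH^1(E_v,M)$. Each class
in it contains $|M|/h(M)$ cocycles, and for each of these \eqref{eq:tuple} has $h_v(M)$
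solutions $m_v$. The same holds for $M'$. Therefore
\begin{align*}
 |\Hom(A_{\cS},M)|&=|\Sel_{\cS}(M)|\,\frac{|M|}{h(M)}\prod_{v\in\cS^c}h_v(M),\\
 |\Hom(A'_{\cS^c},M^\vee)|&=|\Sel_{\cS^c}(M')|\,\frac{|M|}{h(M')}\prod_{v\in\cS}h_v(M').
\end{align*}
Take $U_v=\rH^1(E_v,M)$ for $v\in\cS$, take $U_v=0$ for $v\in\cS^c$ and at the complex
places, and take the unramified subgroup elsewhere. Since $p\nmid[F:E]$ and $K/F$ is
unramified outside $p$, the classes unramified outside $p$ are exactly those inflated
from $G$. The left side of \eqref{eq:GW} is thus
$|\Sel_{\cS}(M)|/|\Sel_{\cS^c}(M')|$. Each of the $d$ complex places contributes
$|M|^{-1}$ to the right side, which by \eqref{eq:Tate} equals
\[
 \frac{h(M)}{h(M')}\,|M|^{\ell}\,
 \frac{\prod_{v\in\cS}h_v(M')}{\prod_{v\in\cS^c}h_v(M)} .
\]
All the $\rH^0$-terms cancel, and we obtain
$|\Hom(A_{\cS},M)|=|M|^\ell\,|\Hom(A'_{\cS^c},M^\vee)|$. Similarly, \eqref{eq:Tate} gives
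\[
 |\Hom(A(G_v),M)|=|\rH^1(E_v,M)|\,\frac{|M|}{h_v(M)}
 =|M|^{d_v+1}\,|\Hom(\La_0/\fa'_v,M^\vee)| .
\]
Since $\fa'_v\neq0$, both assertions follow from Lemma \ref{lem:crit}.
\end{proof}

\section{CM fields}\label{s:CM}

From now on, the modules of Section \ref{s:duality} are tensored with the flat
$\La_0$-algebra $\La$, with no change of notation. We compare them with $X$, $X'$ and
the $I_i$. The first step uses the argument of \cite[Lemma 3.1(ii)]{Ext}.

\begin{lemma}\label{lem:res}
For $v\in S_f$, every abelian pro-$p$ extension of $K_v$ is totally ramified, and
$\Gamma_v$ has rank at least two. No prime of height at most one is exceptional.
\end{lemma}

\begin{proof}
Choose a CM type $\Sigma$ with $v\notin\Sigma$. Let
$U=\prod_{w\in\Sigma}\mc{O}_{E_w}^\times$, and let $\mc{N}\colon U\to\zp^\times$ be the
product of the local norms. On $\mc{O}_{E^+}^\times$, which has finite index in
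$\mc{O}_E^\times$, this is the norm to $\mathbb{Q}$. So $\log_p\mc{N}$ factors through
the quotient of $U$ by the closure of $\mc{O}_E^\times$. By class field theory, that
quotient is open in the Galois group of the maximal abelian extension of $E$ unramified
outside $\Sigma$. Hence $\log_p\mc{N}$ extends to a continuous homomorphism $\lambda$
from this Galois group to $\qp$.

Write $v^k=(\alpha)$ with $k\ge1$. Then
$k\lambda(\mathrm{Frob}_v)=\pm\log_p\mc{N}(\alpha)$. As a product of conjugates of
$\alpha$, the algebraic integer $\mc{N}(\alpha)$ is not a unit, so it is not a root of
unity, and $\lambda(\mathrm{Frob}_v)\ne0$. Thus $\lambda$ cuts out a $\zp$-extension of
$E$ whose localization at $v$ is the unramified $\zp$-extension of $E_v$. This proves
the first claim. The second follows because $K_v$ also contains the cyclotomic
$\zp$-extension. Finally, $\La/\fa_v$ and $\La/\fa'_v$ are zero or twists of
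$W\ps{\Gamma/\Gamma_v}$, so their supports have codimension at least two.
\end{proof}

Let $\fa$ be the ideal generated by $\rho(g)-1$ for all $g\in\mc{G}$.

\begin{lemma}\label{lem:seq}
There are exact sequences, compatible with the maps $G_v\to G$,
\begin{equation}\label{eq:aug}
 0\to I_v^\psi\to A(G_v)\xrightarrow{\epsilon}\fa_v\to0,\qquad
 0\to X_{S_f}^\psi\to A(G)\xrightarrow{\epsilon}\fa\to0 .
\end{equation}
If a prime $\q$ contains no $\fa_v$ with $v\in P^c$, they induce an exact sequence
\begin{equation}\label{eq:AP}
 0\to(X_P^\psi)_\q\to(A_P)_\q\to\fa\La_\q\to0 .
\end{equation}
The same holds for $\rho'$, with $(N^{\omega\psi^{-1}})^\iota(1)$ in place of each
$N^\psi$.
\end{lemma}

\begin{proof}
Let $H=G$ or $G_v$, and let $H_0$ be the kernel of $H\to\mc{G}$. The $H_0$-homology of
$0\to\Aug(H)\to\zp\ps{H}\to\zp\to0$ gives the exact sequence
\[
 0\to\rH_1(H_0,\zp)\to\Aug(H)_{H_0}\to\zp\ps{H/H_0}.
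\]
The first term is the maximal abelian pro-$p$ quotient of $H_0$. This is $X_{S_f}$ if
$H=G$, and by Lemma \ref{lem:res} it is the inertia group that defines $I_v$ if
$H=G_v$. Induce to $\mc{G}$ and extend scalars along $\rho$ or $\rho'$. Both operations
are exact, the second because $p\nmid|\Delta|$. Extension along $\rho$ sends $N$ to
$N^\psi$, and extension along $\rho'$ sends it to $(N^{\omega\psi^{-1}})^\iota(1)$. This
proves \eqref{eq:aug}.

If $\fa_v\not\subseteq\q$, then $A(G_v)_\q=(I_v^\psi)_\q\oplus\La_\q a_v$ for some $a_v$
with $\epsilon(a_v)=1$. Among the relations defining $(A_P)_\q$, the one for $a_v$
eliminates $e_v$, and the others kill the image of $I_v^\psi$. So $(A_P)_\q$ is the
quotient of $A(G)_\q$ by the image of $(I_{P^c}^\psi)_\q$, which gives \eqref{eq:AP}.
\end{proof}

\begin{proposition}\label{prop:key}
The module $X$ has rank $\ell$, and $X'$ is torsion. Let $\q$ be a non-exceptional
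prime that either has height at most two or contains no $\fa_v$ with
$v\in\overline{\cS}$. Then each $(I_i)_\q$ is free of rank $\ell$, and $X_\q$ and
$X'_\q$ are transposed.
\end{proposition}

\begin{proof}
Let $v\in\mc{T}_i$. Since $\fa'_v\not\subseteq\q$, Proposition \ref{prop:dual}(ii) and
Lemma \ref{lem:AB}(i) show that $A(G_v)_\q$ is free of rank $d_v+1$. The module
$(I_v^\psi)_\q$ is the kernel of the nonzero linear form $\epsilon$ on it. By
hypothesis, either $\La_\q$ has global dimension at most two or this form is
surjective. In both cases the kernel is free of rank $d_v$. So $(I_i)_\q$ is free of
rank $\ell$.

Apply \eqref{eq:AP} to $\rho'$ and $P=\cS^c$. Its last term contains
$\fa'_v\La_\q=\La_\q$ for $v\in\cS$, so $(A'_{\cS^c})_\q\cong X'_\q\oplus\La_\q$. If
$\fa\not\subseteq\q$, then likewise $(A_{\cS})_\q\cong X_\q\oplus\La_\q$, so $X_\q$ and
$X'_\q$ are transposed by Proposition \ref{prop:dual}(i). Taking $\q=0$, we also get
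$\rank X-\rank X'=\ell$. As $I_1\to X$ has torsion cokernel, $\rank X\le\ell$. Hence
$\rank X=\ell$ and $\rank X'=0$.

Suppose finally that $\fa\subseteq\q$. Then $\q$ contains every $\fa_v$, so $\cS=S_f$
and $\q$ has height at most two. Also $\psi=1$, and $\fa$ is the augmentation ideal,
which is prime of height $r\ge2$. Hence $\q=\fa$ and $r=2$. Now
$A_{\cS}/\fa A_{\cS}=\rH_1(G,\zp)\otimes_{\zp}W$ has $W$-rank $r=2$, so $(A_{\cS})_\q$
is generated by two elements. Its rank is $\ell+1=d+1\ge2$, so it is free. Then $X_\q$
is free as the kernel of a linear form on it, and $X'_\q$ is free by Lemma
\ref{lem:AB}(i). Any two free modules are transposed.
\end{proof}

\section{Exterior powers}\label{s:ext}

Let $R$ be a regular local ring of dimension two. The dual of a finitely generated
$R$-module is the kernel of a map of free modules, so it is free. We write $\ch(N)$ for
a generator of the characteristic ideal of a torsion module $N$. The next two lemmas
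condense \cite[\S4]{Ext}.

\begin{lemma}\label{lem:wedge}
Let $A$ be a finitely generated $R$-module of rank $\ell$.
\begin{enumerate}
\item[(i)] If $A$ and $B$ are transposed, then the map
$\bigwedge^\ell A\to\bigwedge^\ell A^{**}\cong R$ identifies $(\bigwedge^\ell A)_\tf$
with the ideal $\Fitt(\Ext^2_R(B,R))$.
\item[(ii)] If $I\subseteq A$ is torsion-free of rank $\ell$, then the determinant of
$I^{**}\to A^{**}$ is $\ch(A/I)/\ch(\rT_1(A))$ up to a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) becomes an isomorphism over the fraction field, so its kernel is the
torsion submodule. Express the images of a set of generators of $A$ in a basis of
$A^{**}$. The $\ell\times\ell$ minors of the resulting matrix generate the image of
$\bigwedge^\ell A$, and by Lemma \ref{lem:AB}(ii) the matrix presents $\Ext^2_R(B,R)$.

It suffices to check (ii) after localizing at a prime of height one. There $I=I^{**}$
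and $A_\tf=A^{**}$, so the sequence $0\to\rT_1(A)\to A/I\to A^{**}/I^{**}\to0$ is exact.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $0\ne\nu\in R$, let $\mf{c}\subseteq\mf{b}$ be ideals of finite colength, and let
$J$ be an ideal containing $\nu\mf{c}$. There is an exact sequence of modules of finite
length
\[
 0\to\frac{J\cap\nu\mf{b}}{\nu\mf{c}}\to\rT_2\left(\frac{J}{\nu\mf{c}}\right)
 \to\frac{R}{\mf{b}}\to\nu\cdot\frac{R}{J+\nu\mf{b}}\to0 .
\]
\end{lemma}

\begin{proof}
As $R$ is factorial, $R/\nu R$ has no nonzero submodule of finite length, whereas
$\nu R/\nu\mf{c}$ has finite length. So $\rT_2(J/\nu\mf{c})=(J\cap\nu R)/\nu\mf{c}$. The
three maps are inclusion, division by $\nu$, and multiplication by $\nu$, and exactness
is immediate.
\end{proof}

\section{Main theorems}

Put $\mf{b}=(\cL_1/\theta,\dots,\cL_n/\theta)$ and $\nu=\theta/\theta_0$. The module
$\La/\mf{b}$ is pseudo-null, and
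$\rT_2(\La/\theta\mf{b})=\theta\La/\theta\mf{b}\cong\La/\mf{b}$. So the left side of
Theorem A is $c_2(\La/\mf{b})$.

\begin{proof}[Proof of Theorem A]
Let $\q$ be non-exceptional of height at most two. By Proposition \ref{prop:key}, the
free module $(I_i)_\q$ has the same rank $\ell$ as $X_\q$. Its map to $X_\q$ has torsion
cokernel and is therefore injective. In particular, $\rT_1(X)$ embeds in
$X_{\cS_i}^\psi$ at every prime of height one. Hence $\theta_0$ divides each $\cL_i$,
and so it divides $\theta$.

Twisting by an automorphism of $\La$ commutes with $\Ext^2_\La(-,\La)$, so the Fitting
ideal in the theorem is $J=\Fitt(\Ext^2_\La(X',\La))$. Now let $\q$ have height two.
Since $X_\q$ and $X'_\q$ are transposed, Lemma \ref{lem:wedge} identifies
$(\bigwedge^\ell X_\q)_\tf$ with $J_\q$, and the image of $\bigwedge^\ell(I_i)_\q$ with
$(\cL_i/\theta_0)\La_\q$. Thus $Q(X)_\q\cong J_\q/\nu\mf{b}_\q$. Lemma \ref{lem:ideal}
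with $\mf{c}=\mf{b}$ gives the exact sequence
\[
 0\to\rT_2(Q(X))_\q\to(\La/\mf{b})_\q\to\nu\cdot(\La/J)_\q\to0 .
\]
Comparing lengths proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:key} and Lemma \ref{lem:AB}(i), both $X_\q$ and $(I_i)_\q$ are
free of rank $\ell$. The map between them has cokernel $(X_{\cS_i}^\psi)_\q$, so its
determinant is $\cL_i$ up to a unit.
\end{proof}

\begin{proof}[Proof of Theorem C]
The module $X_{\cS_1\cap\cS_2}^\psi$ is a quotient of both $X_{\cS_1}^\psi$ and
$X_{\cS_2}^\psi$, so it is pseudo-null. As $\theta$ is a unit, so is $\theta_0$, and $X$
is free at each prime of height one. By Lemma \ref{lem:AB}(i), the torsion module $X'$
vanishes at these primes. Thus $X'$ is pseudo-null and $\Ext^1_\La(X',\La)=0$.

Let $\q$ be non-exceptional of height two. By Lemma \ref{lem:AB}(ii), $X_\q$ is
torsion-free, so $Q(X)_\q=(X_{\cS_1\cap\cS_2}^\psi)_\q$. By the same lemma,
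$\Ext^2_\La(X',\La)_\q$ is cyclic, so it is the quotient of $\La_\q$ by its Fitting
ideal. It has the same length as $X'_\q$, because $\Ext^2(-,\La_\q)$ is exact on
modules of finite length and preserves the residue field. Now apply Theorem A.
\end{proof}

To include the exceptional primes, we use the modules $A_P$ directly. Extend $\epsilon$
to $A_P$ by $e_v\mapsto1$, and do the same for $A'_P$. Let $Y$ and $Y'$ be its kernels
on $A_{\cS}$ and $A'_{\cS^c}$. Lemma \ref{lem:seq} gives maps $X\to Y$ and $X'\to Y'$
that are isomorphisms at all non-exceptional primes. Define $Q(Y)$ by means of the maps
$I_i\to Y$, and put
\[
 J_Y=\Fitt(\Ext^2_\La(Y',\La)),\qquad
 \mf{f}_i=\Fitt\Bigl(\bigoplus_{v\in\mc{T}_i}\Ext^2_\La(\La/\fa'_v,\La)\Bigr),\qquad
 \mf{c}=\sum_{i=1}^n\frac{\cL_i}{\theta}\,\mf{f}_i .
\]
Since $\La/\mf{b}$ and the $\La/\mf{f}_i$ are pseudo-null, so is $\La/\mf{c}$.

\begin{theorem}\label{thm:all}
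For every $\psi$, we have
\[
 c_2\left(\frac{\La}{\mf{b}}\right)=t_2(Q(Y))
 -c_2\left(\frac{J_Y\cap\nu\mf{b}}{J_Y\cap\nu\mf{c}}\right)
 +c_2\left(\nu\cdot\frac{\La}{J_Y+\nu\mf{b}}\right).
\]
\end{theorem}

\begin{proof}
Let $\q$ be any prime of height two. It cannot contain both $\fa_v$ and $\fa'_v$.
Otherwise it would contain $\chi_p(g)-1$ for all $g\in\mc{G}_v$, hence $p$, whereas
$\La/(\fa_v,p)$ is supported in codimension at least three.

The map $\epsilon$ is onto $\La_\q$ on $(A'_{\cS^c})_\q$. It is also onto on
$(A_{\cS})_\q$, unless $\cS=S_f$ and $\fa\subseteq\q$. In that case $\q$ contains no
$\fa'_v$, so it is non-exceptional. By Proposition \ref{prop:dual}(i) or
\ref{prop:key}, respectively, $Y_\q$ and $Y'_\q$ are transposed.

Similarly, $(I_v^\psi)_\q$ and $(\La/\fa'_v)_\q$ are transposed. If
$\fa_v\not\subseteq\q$, this follows from Proposition \ref{prop:dual}(ii) and
\eqref{eq:aug}. Otherwise the second module is zero, and the first is free as in the
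proof of Proposition \ref{prop:key}. Since $\Ext^1_\La(\La/\fa'_v,\La)=0$, each
$(I_i)_\q$ is torsion-free, and so it embeds in $Y_\q$ by comparison of ranks.

As $X$ and $Y$ agree in codimension one, Lemma \ref{lem:wedge}(ii) shows that
$(I_i)_\q^{**}\to Y_\q^{**}$ has determinant $\cL_i/\theta_0$. Lemma
\ref{lem:wedge}(i), applied to $Y_\q$ and to each $(I_i)_\q$, now gives
$\nu\mf{c}_\q\subseteq(J_Y)_\q$ and $Q(Y)_\q\cong(J_Y)_\q/\nu\mf{c}_\q$. Lemma
\ref{lem:ideal} completes the proof.
\end{proof}

\begin{remark}
We explain how Theorem \ref{thm:all} translates into \cite[Theorem 5.9]{Ext}; no proof
above depends on this. The module $Y_P$ of \cite{Ext} is defined as $\rH^2$ of a cone
with coefficients in $\zp(1)$. Work over $\La_0$, and let $G$ act on $D=\La_0^\vee$
through $\rho$. By Poitou--Tate duality \cite[\S6.3]{Nek}, the Pontryagin dual of
$Y_P^\psi$ is the group of $D$-valued tuples \eqref{eq:tuple}, modulo the tuples
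$(g\mapsto(g-1)m,\,(m)_v)$ for $m\in D$. This group is the cokernel of
$\Hom(\epsilon,D)$, so $Y_P^\psi$ is the kernel of $\epsilon$ on $A_P$. Thus
$Y=Y_{\cS}^\psi$, and likewise $Y'=(Y_{\cS^c}^{\omega\psi^{-1}})^\iota(1)$. At each
prime of height two, the map $(\alpha_i)_i\mapsto\sum_i\alpha_i\cL_i/\theta_0$
identifies the error term $C_{\cS,\psi}$ of \cite{Ext} with
$(J_Y\cap\nu\mf{b})/\nu\mf{c}$.
\end{remark}

\appendix
\section{Notation Index}\label{s:index}

\begin{tabular}{lp{4.4in}}
$\La_0$, $\La$ & $\mc{O}\ps{\Gamma}$ and $W\ps{\Gamma}$\\
$\rho$, $\rho'$ & the character $\delta\gamma\mapsto\psi(\delta)\gamma$ and its dual
$\chi_p\rho^{-1}$\\
$\fa$, $\fa_v$, $\fa'_v$ & ideals generated by $\rho(\mc{G})-1$, $\rho(\mc{G}_v)-1$,
$\rho'(\mc{G}_v)-1$\\
$X$, $X'$, $I_i$ & $X_{\cS}^\psi$, $(X_{\cS^c}^{\omega\psi^{-1}})^\iota(1)$,
$I_{\cS-\cS_i}^\psi$\\
$\cL_i$, $\theta_0$ & characteristic elements of $X_{\cS_i}^\psi$ and $\rT_1(X)$\\
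$\theta$, $\nu$, $\mf{b}$ & a gcd of the $\cL_i$, the element $\theta/\theta_0$, the
ideal generated by the $\cL_i/\theta$\\
$A(H)$ & the module representing cocycles on $H$\\
$A_P$, $A'_P$ & the modules representing cocycles on $G$ trivialized at $P^c$\\
$Q(X)$ & the exterior quotient of $X$
\end{tabular}

\end{document}
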